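# Three States Suffice: The Capacity of Continuous Non-Malleable Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

A continuous non-malleable code protects a stored message against an adversary who tampers repeatedly and adaptively until the first decoding failure. In the $t$-split-state model, information-theoretic security is known to be impossible for $t=2$ and possible for $t=8$. We show that three states suffice, and that the optimal rate is exactly $1-2/t$ for every $t\ge2$. For each $t\ge 3$ we give an explicit polynomial-time code approaching this rate, with exponentially small error and no bound on the number of tampering queries.

## 1. Introduction

Non-malleable codes [DPW10] guarantee that a tampered codeword decodes either to the original message or to an unrelated one. In the *$t$-split-state model*, the codeword has $t$ parts, called states, and an arbitrary function is applied to each state separately.

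The original definition allows one tampering attempt. Faust, Mukherjee, Nielsen and Venturi [FMNV14] introduced *continuous* non-malleability. Here the adversary keeps applying new functions to the original codeword and observing the results. The device self-destructs at the first invalid word.

### Previous results

- With two states, information-theoretic continuous non-malleability is impossible [FMNV14]. It is possible under computational assumptions [FMNV14, OPVV18]. It is also possible against the weaker *persistent* adversary, who must tamper with the previously tampered word [AKO17].
- Unconditional codes are known against bit-wise tampering [CMTV15], and against families restricted by output entropy or by their number of fixed points [JW15].
- The best split-state result is an efficient code with **eight states**, due to Aggarwal, Döttling, Nielsen, Obremski and Purwanto [ADNOP19].

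To our knowledge, even non-explicit existence was open for $3\le t\le7$, and the optimal rate was not known for any fixed $t\ge3$.

### New results

Section 2 gives the definitions. Logarithms are binary, and constants in $O(\cdot)$ depend only on $t$.

**Theorem 1.** Fix $t\ge3$. For every $k\ge1$ and $0<\varepsilon\le1/2$, there is an explicit code for $k$-bit messages with $t$ states, each of length
$$n\le \frac{k}{t-2}+O\big(\log(k/\varepsilon)\big).$$
Encoding and decoding take time $\mathrm{poly}(k,\log(1/\varepsilon))$. For every number $q$ of queries, the code is $(q,\varepsilon)$-secure and super-strongly $(q,\varepsilon+q2^{-n})$-secure.

Some dependence on $q$ is necessary for super-strong security, since in that game a constant query tests a guess of the stored codeword.

**Theorem 2.** Let $t\ge2$. Suppose a $t$-state code for $k$-bit messages, with arbitrary state lengths totalling $N$, is $(N+1,1/4)$-secure. Then
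$$k\le(1-2/t)N+\log(2t+4).$$

So the minimum number of states is three, and the capacity is $1-2/t$. Every smaller rate is achieved explicitly with error $2^{-\Omega(k)}$. With three states, each state is essentially as short as the message.

For $t\ge4$, our rate also exceeds the rate $1/3$ of the explicit *one-time* codes of [KOS17, AKOOS22].

### Approach

We start from the central idea of Cheraghchi and Guruswami's work on one-time capacity [CG14a]. In their sparse random code, a tampered word is almost always unchanged, invalid, or one of a few *heavy* outputs of the tampering function. The outcome can then be simulated from a uniformly random word.

Section 3 shows that a heavy-value property of this kind gives security for arbitrarily many rounds, if the code also has distance two and fools product sets. Section 4 constructs an explicit code with these three properties. Section 5 proves Theorem 2 by combining the selective-overwriting attack of [CG14a] with the reading attack of [FMNV14].

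The only substantial result we use as a black box is Li's two-source non-malleable extractor [Li23].

## 2. Definitions

Let $\Omega=\Omega_1\times\dots\times\Omega_t$, where $\Omega_i=\{0,1\}^{n_i}$. A *code* consists of a randomized map $\mathrm{Enc}:\{0,1\}^k\to\Omega$ and a deterministic map $\mathrm{Dec}:\Omega\to\{0,1\}^k\cup\{\bot\}$, with $\mathrm{Dec}(\mathrm{Enc}(m))=m$ always. Its rate is $k/\sum_i n_i$.

Write $C=\{x:\mathrm{Dec}(x)\ne\bot\}$ for the set of *valid* words, and $\nu_m$ for the distribution of $\mathrm{Enc}(m)$. A *box* is a product set $A_1\times\dots\times A_t\subseteq\Omega$. A *split-state function* has the form $f(x)=(f_1(x_1),\dots,f_t(x_t))$, with $f_i:\Omega_i\to\Omega_i$.

In the *standard game*, $X\sim\nu_m$ is sampled once. A computationally unbounded adversary adaptively submits up to $q$ split-state functions $f$, and receives $\mathrm{Dec}(f(X))$ for each. In the *super-strong game* it instead receives $\mathrm{ans}(f,X)$, where for any $x\in\Omega$,
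$$\mathrm{ans}(f,x)=\begin{cases}\mathsf{same}&\text{if } f(x)=x,\\ f(x)&\text{if } f(x)\in C\setminus\{x\},\\ \bot&\text{otherwise.}\end{cases}$$
Both games end after the first $\bot$.

A *simulator* answers the queries without knowing $m$. In the standard game it may answer $\mathsf{same}$, which is replaced by $m$ before the adversary sees it.

The code is **$(q,\varepsilon)$-secure** if there is a simulator such that, for every $m$ and every adversary, the real and simulated views in the standard game have statistical distance at most $\varepsilon$. **Super-strong security** is the same requirement for the super-strong game. It implies that the real super-strong views for any two messages are $2\varepsilon$-close.

## 3. From heavy values to continuous security

Let $t\ge3$. Let $\mu=\mu_1\times\dots\times\mu_t$ be a product distribution on $\Omega$ in which every point mass of every $\mu_i$ is at most $\delta$. A value $y$ is *$\tau$-heavy* for $f_i$ if $\mu_i(f_i^{-1}(y))\ge\tau$, and *$\tau$-light* otherwise.

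Consider the following conditions on $C$ and a distribution $\nu$.

- **(D) Distance.** Distinct words of $C$ differ in at least two states.
- **(M) Mixing.** $|\nu(R)-\mu(R)|\le\delta$ for every box $R$.
- **(L) Light values are rejected.** For every split-state $f$, every $i\ge3$ and every $\tau\in(0,1]$,
$$\Pr_{X\sim\nu}\big[f(X)\in C\setminus\{X\}\text{ and }f_i(X_i)\text{ is }\tau\text{-light}\big]\le\sqrt\tau+\delta.$$

Under (D), any $t-1$ states have at most one valid completion. Hence $\mu(C)\le\delta$, and $\mu$ itself satisfies (M) and (L).

**Theorem 3.** Suppose (D) holds and every $\nu_m$ satisfies (M) and (L). Put $\theta=\delta^{1/(40t)}$. Then the code is $(q,O(\theta^{1/t}))$-secure for every $q$. It is super-strongly secure with additional error $(2q/\theta)\max_{m,x}\nu_m(x)$.

The simulator samples $X^*\sim\mu$ once and answers $\mathrm{ans}(f,X^*)$. In the standard game, it decodes any answer that lies in $C$.

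The rest of this section proves Theorem 3. We may assume $\theta\le1/(4t)$, since otherwise the bound is trivial. Throughout, $\nu$ denotes either $\mu$ or some $\nu_m$.

### 3.1 One query has a short list of valid outcomes

**Lemma 4.** For every split-state $f$ there is a list $\Lambda\subseteq C$ of size at most $\theta^{-16t}$ such that
$$\Pr_{X\sim\nu}\big[f(X)\in C\setminus(\Lambda\cup\{X\})\big]=O(\theta^4).$$

*Proof.* Put $\lambda=\theta^4$, $\tau=\lambda^2$ and $\tau'=\lambda\tau^{t-2}$. Note that $\delta\le\tau'^2$. Let $\Lambda$ consist of those $c\in C$ for which $c_1$ is $\tau'$-heavy and $c_3,\dots,c_t$ are $\tau$-heavy. By (D), $|\Lambda|\le\tau^{-(t-2)}/\tau'\le\lambda^{-4t}$.

By (L), outcomes with a $\tau$-light state $i\ge3$ contribute $O(\lambda)$. It remains to treat outcomes whose last $t-2$ states form one of the at most $\tau^{-(t-2)}$ heavy tuples $y$, and whose first state is $\tau'$-light.

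Greedily partition the $\tau'$-light values of $f_1$ into at most $2/\tau'$ groups $S$, each with $\mu_1(f_1^{-1}(S))\le2\tau'$. For fixed $y$, let
$$S'=\{c_2:(c_1,c_2,y)\in C\text{ for some }c_1\in S\}.$$
By (D), the sets $S'$ are disjoint. So the boxes $\{f_1(x_1)\in S,\ f_2(x_2)\in S'\}$ have total $\mu$-measure at most $2\tau'$. By (M), their total $\nu$-measure is at most $2\tau'+2\delta/\tau'\le4\tau'$. Summing over $y$ gives $4\lambda$. ∎

### 3.2 The adversary's tree

We now describe transcripts by product sets, a viewpoint that also underlies [ADNOP19].

Fix $m$ and an adversary. We may assume it is deterministic and makes $q$ queries unless stopped. In the standard game, we let it convert $\mathsf{same}$ to $m$, and $c\in C$ to $\mathrm{Dec}(c)$, by itself.

A *node* $\omega$ is a sequence of at most $q$ answers from $C\cup\{\mathsf{same}\}$. If $|\omega|<q$, let $f^\omega$ be the next query. Define boxes by
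$$R_\emptyset=\Omega,\qquad R_{\omega,\mathsf{same}}=R_\omega\cap\{f^\omega(x)=x\},\qquad R_{\omega,c}=R_\omega\cap\{f^\omega(x)=c\}.$$
Boxes of siblings are disjoint, except that $R_{\omega,\mathsf{same}}$ and $R_{\omega,c}$ may share the single point $c$. Thus boxes of incomparable nodes meet only inside $C$.

For $\gamma\ge2\delta$, let $T_\gamma$ be the subtree of nodes with $\mu(R_\omega)\ge\gamma$. Since $\mu(C)\le\delta$,
$$\text{every antichain in }T_\gamma\text{ has at most }2/\gamma\text{ nodes.}\tag{1}$$
In particular, $T_\gamma$ has at most $2/\gamma$ leaves and at most $2/\gamma$ *branching* nodes, meaning nodes with at least two children in $T_\gamma$. The branching nodes have at most $4/\gamma$ children in $T_\gamma$ altogether.

Put $\rho=\theta^{16t+4}$.

**Lemma 5.** Every antichain $\mathcal A\subseteq T_\rho$ satisfies $\sum_{\omega\in\mathcal A}\mu(R_\omega)^{1-1/t}\le2$.

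*Proof.* Consider a node $\omega\in T_\rho$ with box $\prod_i A_i$ and query $f$. Label $x_i\in A_i$ by a new symbol $*$ if $f_i(x_i)=x_i$, and by $f_i(x_i)$ otherwise. Let $p_i$ be the distribution of the label under $\mu_i$ conditioned on $A_i$.

The set $C^*=C\cup\{(*,\dots,*)\}$ has distance at least two, so deleting any one coordinate is injective on it. By the AM–GM inequality,
$$\sum_{c\in C^*}\prod_i p_i(c_i)^{1-1/t}\le\frac1t\sum_{j=1}^t\sum_{c\in C^*}\prod_{i\ne j}p_i(c_i)\le1.$$

The box with labels $(*,\dots,*)$ is $R_{\omega,\mathsf{same}}$. The box with labels $c\in C$ is obtained from $R_{\omega,c}$ by deleting at most one point from each side. If $(\omega,c)\in T_\rho$, each side has measure at least $\rho$, so at least a $(1-\delta/\rho)^t$ fraction of the measure remains. Hence
$$\sum_{\text{children }\omega'\in T_\rho}\mu(R_{\omega'})^{1-1/t}\le(1-\delta/\rho)^{-t}\,\mu(R_\omega)^{1-1/t}.$$

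At a non-branching node the same inequality holds with factor $1$, by inclusion. Every path has at most $2/\rho$ branching nodes. Induction down the tree therefore bounds the sum over $\mathcal A$ by
$$(1-\delta/\rho)^{-2t/\rho}\le(1-2t\delta/\rho^2)^{-1}\le2,$$
where we used $\delta/\rho^2=\theta^{8t-8}\le 1/(4t)$. ∎

From now on let $T=T_\theta$. For $\omega\in T$, define
$$D_\omega=R_\omega\setminus\bigcup_{\text{children }\omega'\in T}R_{\omega'}.$$
These sets cover $\Omega$ and record where a word leaves $T$. We show that the point of departure barely depends on $\nu$, and that a departure before round $q$ is completed almost always causes self-destruction.

### 3.3 Compressing a long path

The tree $T$ has few leaves, but its paths may be arbitrarily long. Fix a root-to-leaf path $\omega_0,\dots,\omega_h$ of $T$. Let $e_i(x_i)$ be the largest $j$ such that $x_i$ lies in the $i$-th side of $R_{\omega_j}$, and let $e(x)=\min_i e_i(x_i)$. For $j<h$,
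$$\{e=j\}=R_{\omega_j}\setminus R_{\omega_{j+1}}.$$

Call $j<h$ *marked* if $\mu_i(e_i=j)>\theta^2/2$ for some $i$. Cut each run of unmarked indices in $\{0,\dots,h-1\}$ into intervals. Close an interval $I$ as soon as $\mu_i(e_i\in I)>\theta^2/2$ for some $i$, or when the run ends. There are $O(\theta^{-2})$ marked indices and intervals, and $\mu_i(e_i\in I)\le\theta^2$ for all $i$ and $I$.

Let $\mathrm{Col}$ be the event that $e_i$ and $e_{i'}$ lie in the same interval for some $i\ne i'$. It is a union of $O(\theta^{-2})$ boxes whose $\mu$-measures sum to at most $t^2\theta^2$. By (M),
$$\nu(\mathrm{Col})=O(\theta^2).\tag{2}$$

**Lemma 6.** $\sum_{\omega\in T}|\nu(D_\omega)-\mu(D_\omega)|=O(\theta)$.

*Proof.* First consider leaves and branching nodes. The indicator of $D_\omega$ is that of $R_\omega$, minus those of its children in $T$, plus those of the single points where these children overlap. This involves $O(1/\theta)$ boxes altogether, so these nodes contribute $O(\delta/\theta)$.

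Every other node is some $\omega_j$ on one of at most $2/\theta$ root-to-leaf paths, and has $D_{\omega_j}=\{e=j\}$. It suffices to show, for each path, that
$$\sum_{j<h}|\nu(e=j)-\mu(e=j)|=O(\theta^2).\tag{3}$$

A marked $j$ contributes at most $2\delta$, since $\{e=j\}$ is a difference of nested boxes. For $j$ in an interval $I$, the event $\{e=j\}$ is the disjoint union of a subset of $\mathrm{Col}$ and the events
$$Q_{i,j}=\{e_i=j,\ \ e_{i'}>\max I\text{ for all }i'\ne i\},\qquad i=1,\dots,t.$$
The subsets of $\mathrm{Col}$ are disjoint for different $j$, so by (2) they contribute $O(\theta^2)$ in total.

For fixed $i$ and $I$, any union of events $Q_{i,j}$ with $j\in I$ is a box. Grouping these events by the sign of $\nu(Q_{i,j})-\mu(Q_{i,j})$ gives
$$\sum_{j\in I}|\nu(Q_{i,j})-\mu(Q_{i,j})|\le2\delta.$$
So the left side of (3) is $O(\theta^2+\delta\theta^{-2})=O(\theta^2)$. ∎

Say that $x$ *escapes at* $\omega\in T$ if $x\in D_\omega$, $|\omega|<q$, and $\mathrm{ans}(f^\omega,x)\ne\bot$.

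**Lemma 7.** A word $X\sim\nu$ escapes at some node with probability $O(\theta^{1/t})$.

*Proof.* Call a node *special* if it is a leaf of $T$ or is marked on some root-to-leaf path. There are $O(\theta^{-3})$ special nodes.

*Non-special nodes.* Suppose $x$ escapes at $\omega_j$, where $j<h$ is unmarked on a fixed path, and write $f=f^{\omega_j}$. Outside $\mathrm{Col}$, exactly one $i$ has $e_i=j$. Consider the answer that leads from $\omega_j$ to $\omega_{j+1}$.

- If it is $\mathsf{same}$, then $f(x)$ differs from $x$ exactly in state $i$. Since $x$ escapes, $f(x)\in C$.
- If it is $c\in C$, then $f(x)$ differs from $c$ exactly in state $i$. By (D), $f(x)\notin C$. Since $x$ escapes, $f(x)=x$.

In both cases $x$ differs exactly in state $i$ from a valid word. Moreover, the $i$-th state of that word is determined by $x_i$ and the path, because $j=e_i(x_i)$.

Under $\nu_m$ this is impossible, by (D). Under $\mu$, fix all states except some $i'\ne i$. By (D), at most one value of $x_{i'}$ works, so the probability is at most $\delta$ for each $i$. Summing over paths and using (2), non-special nodes contribute $(2/\theta)\cdot O(\theta^2+\delta)=O(\theta)$.

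*Special nodes.* An escaping word lies in the box of the child $\omega'=(\omega,\mathrm{ans}(f^\omega,x))$, and this child is not in $T$.

The children of this kind that lie in $T_\rho$ form an antichain, and each has $\mu$-measure less than $\theta$. By Lemma 5, their $\mu$-measures sum to at most $2\theta^{1/t}$. By (1) and (M), their $\nu$-measures sum to at most $2\theta^{1/t}+2\delta/\rho=O(\theta^{1/t})$.

Every child outside $T_\rho$ has $\nu$-measure at most $\rho+\delta$. By Lemma 4, the probability of escaping from a given node into any such child is at most
$$O(\theta^4)+(\theta^{-16t}+1)(\rho+\delta)=O(\theta^4).$$
Summing over the special nodes gives $O(\theta)$. ∎

### 3.4 Proof of Theorem 3

Let $B$ be the set of $c\in C$ such that both $(\omega,c)$ and $(\omega,\mathsf{same})$ lie in $T$ for some $\omega$. Then $|B|\le4/\theta$. Single points are boxes, so $\nu(B)=O(\delta/\theta)$.

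A word outside $B$ lies in exactly one $D_\omega$. Any word lies in at most $2/\theta$ of these sets, because the corresponding nodes form an antichain. Removing $B$ from every $D_\omega$ therefore changes the sum in Lemma 6 by only $O(\delta/\theta^2)$.

By Lemmas 6 and 7, we can couple $X\sim\nu_m$ and $X^*\sim\mu$ so that, except with probability $O(\theta^{1/t})$:

- both words lie in the same $D_\omega$;
- neither word escapes;
- $X^*\notin C$.

In that case the simulator's answers are $\omega$, followed by $\bot$ if $|\omega|<q$. These answers are also consistent with $X$. Each $\mathsf{same}$ has $f(X)=X$, each $c$ has $f(X)=c$, and the final $\bot$ has $f(X)\notin C$. By induction on the rounds, the two views in the standard game coincide.

The super-strong views coincide too, unless $X$ is itself one of the answers in $\omega$. The tree $T$ has at most $2q/\theta$ edges, so this has probability at most $(2q/\theta)\max_x\nu_m(x)$. ∎

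## 4. The construction

Each state holds a share of the message, hidden by a small-bias mask. The shares satisfy one linear equation. The masks are derived from two short strings $u$ and $v$, held in states 1 and 2. A cubic equation makes each of $u$ and $v$ recoverable from the other states, which gives distance two.

Protecting a long string by a short non-malleable key is familiar from [KOS17, AKOOS22]. Small-bias masking appears in [DS05].

### 4.1 Ingredients

We use the following consequence of Li's two-source non-malleable extractor [Li23, Section 1.1]. The notion was introduced in [CG14b].

**Fact 8 (Li).** There is a constant $c_0\in(0,1/4]$, with $1/c_0$ an integer, such that for all sufficiently large $a$ there is a polynomial-time function $\mathrm{Ext}$ on $\{0,1\}^a\times\{0,1\}^a$ with at least $c_0a$ output bits and the following property. Let $U,V$ be independent, each with min-entropy at least $(1-c_0)a$. Let $\phi,\psi:\{0,1\}^a\to\{0,1\}^a$, with at least one of them having no fixed point. Then
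$$\big(\mathrm{Ext}(U,V),\ \mathrm{Ext}(\phi(U),\psi(V))\big)$$
is $2^{-c_0a}$-close to the pair in which the first component is replaced by an independent uniform string.

**Parameters.** Let $d$ be a sufficiently large integer, chosen in Section 4.5. Let $\mathbb F=\mathbb F_{2^d}$, and let $\ell$ be the least multiple of $d$ with $\ell\ge k/(t-2)$. Set
$$w=3td,\qquad a=3w/c_0,\qquad b=48a,\qquad L=(98a+\ell)/d,\qquad \zeta=L2^{-d}.$$
Truncate $\mathrm{Ext}$ to $w$ output bits. Its error is at most $2^{-3w}$. Addition of strings is always XOR.

**Bodies.** Let $\mathcal V=\mathbb F^{L+1}$. We view $z\in\mathcal V$ as a polynomial of degree at most $L$, and write $z(\xi)$ for its value at $\xi\in\mathbb F$. Its constant coefficient is the *tag*. The other $Ld$ bits are the *payload*, which consists of:

- a *header* $(g,h,p)\in\mathbb F_{2^b}\times\mathbb F_{2^b}\times\{0,1\}^{2a}$, of $98a$ bits;
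- a *data* block in $\mathbb F^{\ell/d}$.

Let $\pi:\mathbb F_{2^b}\to\{0,1\}^a$ return the first $a$ bits.

**Masks.** For $s=(s',s'')\in\mathbb F^2$, let
$$G(s)=(s',\,s's'',\,\dots,\,s'(s'')^L)\in\mathcal V.$$
This is the powering construction of [AGHP92]. For $\varphi:\mathcal V\to\mathbb R$, define $(P\varphi)(y)=\mathbb E_s\,\varphi(y+G(s))$. The character $y\mapsto(-1)^{\mathrm{Tr}\langle z,y\rangle}$ is an eigenfunction of $P$ with eigenvalue $\Pr_{s''}[z(s'')=0]$, which is at most $\zeta$ for $z\ne0$. So, with norms taken under the uniform distribution,
$$\|P\varphi-\mathbb E\varphi\|_2\le\zeta\|\varphi\|_2.\tag{4}$$

**Keys.** Parse $\kappa\in\{0,1\}^w$ as $s_1,\dots,s_t\in\mathbb F^2$ and $\alpha,\beta_1,\dots,\beta_{t-1}\in\mathbb F$. Put $\beta_t=\sum_{i<t}\beta_i$ and $\Gamma(\kappa)=\sum_iG(s_i)$.

Finally, fix nonzero $\gamma_1,\dots,\gamma_t\in\mathbb F$ with $\gamma_1=1$ and $\sum_i\gamma_i=0$. For even $t$, take all ones. For odd $t$, take $1,\dots,1,\gamma,1+\gamma$ with $\gamma\notin\{0,1\}$.

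### 4.2 The code

Each state is an $a$-bit *prefix* followed by a *body* $z_i\in\mathcal V$. Write $(g_i,h_i,p_i)$ for the header of $z_i$.

A word is valid if its prefixes have the form $u,v,0^a,\dots,0^a$ and the following hold for $\kappa=\mathrm{Ext}(u,v)$:
$$\textstyle\sum_i z_i=\Gamma(\kappa),\tag{V1}$$
$$(z_i+G(s_i))(\alpha)=\beta_i\quad\text{for every }i,\tag{V2}$$
$$p_3=\big(u+\pi(g_2^3g_3),\ \ v+\pi(h_1^3h_3)\big).\tag{V3}$$

**Encoding.** Pad the message with zeros and split it into $m_2,\dots,m_{t-1}\in\mathbb F^{\ell/d}$. Put $m_1=0$ and $m_t=m_2+\dots+m_{t-1}$. First consider the following experiment, whose output distribution we call $\nu^0_m$.

1. Choose $u,v$ uniformly and set $\kappa=\mathrm{Ext}(u,v)$.
2. Choose the headers of $y_1,\dots,y_t\in\mathcal V$ uniformly, subject to having sum zero.
3. Choose $r\in\mathbb F^{\ell/d}$ uniformly. Give $y_i$ the data block $\gamma_ir+m_i$.
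4. Set the tag of $y_i$ so that $y_i(\alpha)=\beta_i$.
5. Output the prefixes $u,v,0^a,\dots,0^a$ and the bodies $z_i=y_i+G(s_i)$.

The payloads of the $y_i$ sum to zero, and so do the values $y_i(\alpha)$. Hence $\sum_iy_i=0$, and both (V1) and (V2) hold.

The encoding distribution $\nu_m$ is $\nu_m^0$ conditioned on (V3). Under $\nu^0_m$, the block $p_3$ is uniform and independent of $u$, $v$ and all the $g_i,h_i$. So (V3) has probability exactly $2^{-2a}$. To sample $\nu_m$ exactly, modify step 2: overwrite the $p$-block of $y_3$ so that (V3) will hold, and adjust the $p$-block of $y_1$ to restore the sum.

**Decoding.** Reject invalid words. Otherwise compute $y_i=z_i+G(s_i)$, read $r$ from $y_1$, recover $m_2,\dots,m_{t-1}$, and output the first $k$ bits.

**Lemma 9.** The code satisfies (D).

*Proof.* Erase one state of a valid word. If it is state 1, then (V3) recovers $u$ from states 2 and 3. If it is state 2, then (V3) recovers $v$ from states 1 and 3. So in every case we know all prefixes, and hence $\kappa$. Then (V1) recovers the missing body. ∎

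### 4.3 Two comparison lemmas

The first lemma shows that boxes cannot detect the conditioning on (V3).

**Lemma 10.** If $E$ is a disjoint union of at most $2^{3a}$ boxes, then $|\nu_m(E)-\nu^0_m(E)|\le\zeta$.

*Proof.* Let $R$ be a box, and let $W\in\{0,1\}^{2a}$ be the sum of the two sides of (V3). Expanding $2^{2a}\mathbf 1[W=0]$ in characters gives
$$\nu_m(R)-\nu_m^0(R)=\sum_{\chi=(\chi_1,\chi_2)\ne0}\mathbb E_{\nu^0_m}\big[\mathbf 1_R\cdot(-1)^{\langle\chi,W\rangle}\big].$$
We show that each term has absolute value at most $(3\cdot2^{-b})^{1/8}$.

Suppose $\chi_1\ne0$. Then $\langle\chi_1,\pi(x)\rangle=\mathrm{Tr}(\lambda x)$ for some nonzero $\lambda\in\mathbb F_{2^b}$. Condition on $u,v,r$ and on all header blocks except $g_1,g_2,g_3$. Now $(g_2,g_3)$ is uniform, and $g_1+g_2+g_3$ is constant. For $i\le3$, state $i$ (including its tag) is a function of $g_i$. The other states are fixed.

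Substitute $g_2=x_2+x_3$ and $g_3=x_1+x_3$, with $x_1,x_2,x_3\in\mathbb F_{2^b}$ independent and uniform. Up to sign, the conditional expectation becomes
$$J=\mathbb E\big[F(x_1,x_2,x_3)\,\varphi_1(x_1,x_2)\,\varphi_2(x_2,x_3)\,\varphi_3(x_1,x_3)\big],$$
where the $\varphi_i$ are indicators and
$$F=(-1)^{\mathrm{Tr}(\lambda(x_2+x_3)^3(x_1+x_3))}.$$

Apply Cauchy–Schwarz three times, as in [BNS92]. Each application duplicates one variable and removes the factor that does not depend on it. This bounds $|J|^8$ by the expected product of $F$ over the eight corners of $\{x_1,x_1'\}\times\{x_2,x_2'\}\times\{x_3,x_3'\}$.

Put $\Delta_j=x_j+x_j'$. In characteristic two, the sum of $(x_2+x_3)^3(x_1+x_3)$ over the corners is $\Delta_1\Delta_2\Delta_3(\Delta_2+\Delta_3)$. Averaging over $\Delta_1$ gives
$$|J|^8\le\Pr[\Delta_2\Delta_3(\Delta_2+\Delta_3)=0]\le3\cdot2^{-b}.$$

If $\chi_1=0$, then $\chi_2\neq0$. The same argument applies to the $h$-blocks, with states 1 and 2 exchanged.

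Since $b=48a$, each box contributes at most $2^{2a}\cdot2^{1-6a}$. The total is at most $2^{1-a}\le\zeta$. ∎

Next, let $\nu^1_m$ be the experiment $\nu^0_m$ with one change: in step 1, $\kappa$ is uniform and independent of $(u,v)$.

Let $\bar y$ be the tuple of payloads of $y_1,\dots,y_t$. In both experiments, $\bar y$ has the same distribution and is independent of $(u,v,\kappa)$. The pair $(\kappa,\bar y)$ determines all the bodies.

Call a set of pairs $(u,v)$ *basic* if it is a rectangle $A\times B$, or has the form
$$\{(u,v)\in A\times B:\ \mathrm{Ext}(\phi(u),\psi(v))=\kappa'\},$$
where $(\phi(u),\psi(v))\ne(u,v)$ throughout $A\times B$.

**Lemma 11.** Let $E$ be an event determined by $(u,v,\kappa,\bar y)$. Suppose that, for each fixed $(\kappa,\bar y)$, it is a disjoint union of at most $2^{w+2d+1}$ basic sets. Then $|\nu_m^0(E)-\nu_m^1(E)|\le\zeta$.

*Proof.* We claim that for uniform $u,v$, every basic set $S$ and every $\kappa$,
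$$\big|\Pr[(u,v)\in S,\ \mathrm{Ext}(u,v)=\kappa]-2^{-w}\Pr[(u,v)\in S]\big|\le2^{-3w}.\tag{5}$$

This is immediate if $A$ or $B$ has density below $2^{-3w}=2^{-c_0a}$. Otherwise, apply Fact 8 to the uniform distributions on $A$ and $B$. For a plain rectangle, use any maps without fixed points and discard the second output. For the other kind of basic set, either $\phi$ has no fixed point in $A$ or $\psi$ has none in $B$. Redefine that map outside its set so that it has no fixed point at all.

Now sum (5) over $\kappa$ and over the basic sets, and average over $\bar y$. The total is at most $2^w\cdot2^{w+2d+1}\cdot2^{-3w}\le2^{-d}\le\zeta$. ∎

We will use the following properties of $\nu_m^1$:

> $(\star)$ The variables $u,v,s_1,\dots,s_t$ are uniform, mutually independent, and independent of $(\alpha,y_1,\dots,y_t)$. Each individual $y_i$ is uniform on $\mathcal V$, even conditioned on $\alpha$.

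The last statement holds because the payload of $y_i$ is uniform (as $\gamma_i\ne0$), and $\beta_i$ is uniform and independent of that payload and $\alpha$.

### 4.4 Mixing and rejection of light values

Let $\mu_1,\mu_2$ be uniform on $\{0,1\}^a\times\mathcal V$. For $i\ge3$, let $\mu_i$ be uniform on $\{0^a\}\times\mathcal V$. Put $\delta=5t\zeta$. Every point mass of every $\mu_i$ is at most $\delta$.

**Lemma 12.** Every $\nu_m$ satisfies (M).

*Proof.* Let $R=\prod_iA_i$. Lemmas 10 and 11 give $|\nu_m(R)-\nu^1_m(R)|\le2\zeta$.

Let $\varphi_i(z)$ be the $\mu_i$-probability of $A_i$ given that the body is $z$. By $(\star)$,
$$\nu_m^1(R)=\mathbb E\prod_i(P\varphi_i)(y_i).$$
All factors lie in $[0,1]$, and each $y_i$ is uniform. By (4),
$$|\nu^1_m(R)-\mu(R)|\le\sum_i\mathbb E\,\big|(P\varphi_i)(y_i)-\mu_i(A_i)\big|\le t\zeta.$$
The total is at most $(t+2)\zeta\le\delta$. ∎

**Lemma 13.** Every $\nu_m$ satisfies (L).

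*Proof.* Fix $f$, $i\ge3$ and $\tau$. Write $\tilde u,\tilde v$ for the first two prefixes of $f(X)$, and $\tilde z_j$ for its bodies. We split the event in (L) into two cases.

*Case 1: $(\tilde u,\tilde v)=(u,v)$.* If $f(X)$ is valid and differs from $X$, then $\Delta_j=\tilde z_j+z_j$ is nonzero for some $j$. Both words satisfy (V2) with the same key. So for that $j$ the following event occurs:
$$E_j=\{\Delta_j\ne0,\ \Delta_j(\alpha)=0\}.$$

The polynomial $\Delta_j$ is a function of $X_j$ alone. When $\kappa=\mathrm{Ext}(u,v)$, the event $E_j$ is a disjoint union of $2^{2a}$ boxes, one for each $(u,v)$. For fixed $(\kappa,\bar y)$, it is a rectangle in $(u,v)$. By Lemmas 10 and 11, $\nu_m(E_j)\le\nu^1_m(E_j)+2\zeta$.

By $(\star)$, $X_j$ is independent of the uniform element $\alpha$ under $\nu_m^1$. A nonzero $\Delta_j$ has at most $L$ roots, so $\nu_m^1(E_j)\le\zeta$. Case 1 therefore contributes at most $3t\zeta$.

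*Case 2: $(\tilde u,\tilde v)\ne(u,v)$.* Define the polynomial
$$Z=\sum_j\tilde z_j+\Gamma(\mathrm{Ext}(\tilde u,\tilde v)).$$
Let $H$ be the event that $(\tilde u,\tilde v)\ne(u,v)$ and that $f_i(X_i)$ is $\tau$-light with prefix $0^a$. By (V1), it suffices to bound the probability of $E=H\cap\{Z=0\}$.

The equation $Z=0$ is too long for the comparison lemmas, so we replace it by a fingerprint. For $\xi\in\mathbb F$, let
$$E_\xi=H\cap\{Z(\xi)=0\}\supseteq E.$$
Split $H$ into the subcases $\{\tilde u\ne u\}$ and $\{\tilde u=u,\ \tilde v\ne v\}$. Both comparison lemmas apply to $E_\xi$:

- Fixing the subcase, $\tilde u$, $\tilde v$ and all the values $\tilde z_j(\xi)$ partitions $E_\xi$ into at most $2^{2a+td+1}\le2^{3a}$ boxes.
- For fixed $(\kappa,\bar y)$, states $3,\dots,t$ are fixed, $(\tilde u,\tilde z_1)$ is a function of $u$, and $(\tilde v,\tilde z_2)$ is a function of $v$. Fixing the subcase, $\tilde z_1(\xi)$, $\tilde z_2(\xi)$ and $\mathrm{Ext}(\tilde u,\tilde v)$ partitions $E_\xi$ into at most $2^{w+2d+1}$ basic sets.

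Hence $\nu_m(E)\le\nu^1_m(E_\xi)+2\zeta$ for every $\xi$. A nonzero $Z$ has at most $L$ roots, so averaging over $\xi$ gives
$$\nu_m(E)\le\nu_m^1(E)+3\zeta.$$

Under $\nu^1_m$, condition on all the randomness except $s_i$. This fixes $y_i$ and every state other than state $i$. Because $i\ge3$, it also fixes $\tilde u$ and $\tilde v$. So $E$ requires $f_i(X_i)$ to equal one particular value, and that value must be light.

For a light value $o$, let $\varphi_o(z)=\mathbf 1[f_i(0^a,z)=o]$ and $\sigma_o=\mathbb E\varphi_o$. Then $\sigma_o<\tau$ and $\sum_o\sigma_o\le1$. Since $y_i$ is uniform, (4) gives
$$\nu^1_m(E)\le\mathbb E\max_o(P\varphi_o)(y_i)\le\Big(\sum_o\|P\varphi_o\|_2^2\Big)^{1/2}\le\Big(\sum_o(\sigma_o^2+\zeta^2\sigma_o)\Big)^{1/2}\le\sqrt\tau+\zeta.$$

The two cases together contribute at most $\sqrt\tau+(3t+4)\zeta\le\sqrt\tau+\delta$. ∎

### 4.5 Proof of Theorem 1

By Lemmas 9, 12 and 13, Theorem 3 applies with $\delta=5tL2^{-d}=O(k2^{-d})$. Its error is $O(\delta^{1/(40t^2)})$, which is at most $\varepsilon$ for a suitable $d=O(\log(k/\varepsilon))$. Each state has length
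$$n=a+(L+1)d=\ell+99a+d\le k/(t-2)+O(d).$$
Encoding and decoding use one evaluation of $\mathrm{Ext}$ and polynomial-time arithmetic in binary fields.

For super-strong security, note that $\nu_m$ is uniform on $2^{\ell+98(t-1)a}$ words. Indeed, the free choices are $2a$ bits for $(u,v)$, $\ell$ bits for $r$, and $98(t-1)a-2a$ header bits, and the codeword determines all of them. Thus $\max_x\nu_m(x)\le2^{-n-d-1}$. Also $2/\theta\le2/\delta\le2^{d+1}$. The additional error in Theorem 3 is therefore at most $q2^{-n}$. ∎

## 5. Proof of Theorem 2

Call state $i$ *redundant* if any two valid words that differ only in state $i$ decode to the same message. Let $I$ be the set of redundant states, and put $M=2^{(1-2/t)N}$.

**Reading the other states.** For each $i\notin I$, choose valid words $c^{i,0}$ and $c^{i,1}$ that differ only in state $i$ and decode to different messages. Let $S$ be the set of the at most $2t$ messages that these words decode to.

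Consider the map that sends $x$ to $c^{i,o}$, where $o$ is a chosen bit of $x_i$. It is a split-state function, it never causes $\bot$, and its answer reveals $o$. So at most $N$ queries reveal $Y=(X_i)_{i\notin I}$.

We may assume $2^k>2t$. For each $m_0\notin S$ we define an adversary $\mathcal A_{m_0}$. It first makes the reading queries, and rejects at once if an answer is not one of the two expected messages. Its last step depends on $|I|$.

**If $|I|\le1$,** then $Y$ determines the message. The adversary accepts exactly when that message is $m_0$.

**If $|I|\ge2$,** renumber so that states 1 and 2 are the two longest in $I$. Let $\Lambda(Y,x_1)$ be the set of messages decoded from valid words that agree with $Y$ and have first state $x_1$. State 2 is redundant, and the states in $I\setminus\{1,2\}$ have total length at most
$$(1-2/|I|)\sum_{i\in I}n_i\le(1-2/t)N.$$
Hence $|\Lambda(Y,x_1)|\le M$.

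The adversary accepts if $m_0\in\Lambda(Y,0^{n_1})$. Otherwise it makes one more query. This query replaces $x_1$ by $0^{n_1}$ if $m_0\in\Lambda(Y,x_1)$, and changes nothing else. The adversary accepts if the answer is $\bot$.

**Analysis.** In both cases, the following three statements hold.

1. *On an encoding of $m_0$, the adversary $\mathcal A_{m_0}$ always accepts.* This is clear unless the last query is made. In that case $m_0\in\Lambda(Y,X_1)$, so state 1 is overwritten. If the result were valid, it would decode to $m_0$, because state 1 is redundant. That would contradict $m_0\notin\Lambda(Y,0^{n_1})$.

2. *On any fixed valid word $X$, at most $2M$ of the adversaries accept.* For $|I|\le1$, at most one accepts. For $|I|\ge2$, acceptance requires $m_0\in\Lambda(Y,0^{n_1})\cup\Lambda(Y,X_1)$.

3. *In the simulated game, the acceptance probability is the same for all messages outside $S$.* A $\mathsf{same}$ during the reading phase causes rejection for every such message. In the last query, only whether the answer is $\bot$ matters.

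Fix a message $m\notin S$. By statements 1 and 3 and security with error $1/4$, every $\mathcal A_{m_0}$ accepts an encoding of $m$ with probability at least $1/2$. Summing over $m_0\notin S$ and using statement 2 gives $(2^k-2t)/2\le2M$. Therefore $2^k\le(2t+4)M$. ∎
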